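\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Picard number and skew lines of a smooth surface]{On the Picard number and the skew lines\\ of a smooth surface in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every $d\geq 4$ we construct a smooth complex surface of degree $d$ in $\PP^3$ with Picard number larger than $\frac72d^2-15d$. The Fermat surface has Picard number $3d^2+O(d)$, so it is not extremal, even asymptotically. For every $d\geq 4$ prime to $3$ we also construct a smooth surface of degree $d$ with $d^2$ pairwise skew lines. This improves the bounds of Rams and Boissi\`ere--Sarti, and gives a quintic with $25$ skew lines. As an application of the first construction, we obtain smooth real surfaces of degree $d$ with $2d^2$ real lines.
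\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth surface of degree $d\geq 4$ in $\PP^3=\PP^3(\CC)$. Its Picard number $\rho(X)$ equals $1$ if $X$ is very general, and it is at most $h^{1,1}(X)=(2d^3-6d^2+7d)/3$. The largest value it can take is unknown already for $d=5$, see \cite{beauville,yuzhu}. For large $d$ the benchmark is the Fermat surface. By the work of Shioda \cite{shioda} and Aoki \cite{aoki}, its Picard number is $3d^2+O(d)$, and it is exactly $3(d-1)(d-2)+1$ if $\gcd(d,6)=1$. To our knowledge, no sequence of smooth surfaces with $\rho/d^2$ tending to a limit larger than $3$ was known; see \cite{heijne} for the Picard numbers of Delsarte surfaces. In this paper we show that the Fermat surface is not asymptotically extremal. Smoothness is essential in this problem, since resolutions of nodal surfaces give cubic growth \cite{chmutov}.

In Section~\ref{sec-surface} we define a smooth surface $X_d$ of degree $d$ and write it as a quotient of a complete intersection with a large group of diagonal automorphisms. In Section~\ref{sec-curves} we study the lines and conics on this complete intersection. In Section~\ref{sec-picard} we deduce our main result:
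\begin{align}\label{main}
\rho(X_d)\geq
\begin{cases}
1+\frac12(d-1)(7d-17)&\text{if $d$ is odd},\\[2pt]
1+\frac12(d-2)(7d-16)&\text{if $d$ is even}.
\end{cases}
\end{align}
This exceeds the Picard number of the Fermat surface for all large $d$, and for all $d\geq 7$ prime to $6$.

In Section~\ref{sec-skew} we turn to the maximal number of pairwise skew lines on a smooth surface of degree $d$. Miyaoka \cite{miyaoka} proved that it is at most $2d(d-2)$. Rams \cite{rams} found surfaces with $d(d-2)+2$ skew lines, and Boissi\`ere and Sarti \cite{bs} reached $d(d-2)+4$ for odd $d\geq 7$. Better examples are known in some low degrees. In particular, Bonnaf\'e \cite{bonnafe} found $96$ skew lines for $d=8$, and Yu and Zhu \cite{yuzhu} found $24$ for $d=5$ and $112$ for $d=10$. We obtain $d^2$ skew lines for every $d\geq4$ prime to $3$. As far as we know, this is a new record in all such degrees except $4$, $8$ and $10$.

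In Section~\ref{sec-real} we show that a real form of $X_d$ contains $2d^2$ real lines. The problem of finding many real lines is raised in \cite{bs}, where the examples have $d^2+O(d)$ of them.

All these results are lower bounds. We do not determine any of the three maxima, and we do not know whether the maximal Picard number is $O(d^2)$.

Some of the ingredients are classical. Chebyshev polynomials were used by Chmutov to produce surfaces with many nodes (see \cite{chmutov}); here they produce curves on a surface without singularities. The decomposition of the N\'eron--Severi group under diagonal automorphisms follows Shioda's treatment of Fermat surfaces \cite{shioda}. The lines in Section~\ref{sec-skew} extend to other degrees the lines found by van Geemen on the Dwork quintic threefolds \cite{ak}.

Throughout, $d\geq 4$ is an integer, $\ZZ_d$ is the ring of integers modulo $d$, $\mu_d$ is the group of $d$-th roots of unity, and $\omega=e^{2\pi i/3}$.

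\section{A smooth surface and its covering}\label{sec-surface}

In this section we introduce $X_d$ and reduce the computation of its Picard number to a question on a more symmetric surface. Recall that the Dickson polynomial $D_d\in\ZZ[u,q]$, a homogeneous version of the Chebyshev polynomial, is defined by
$$D_d(x+y,xy)=x^d+y^d\,.$$

\begin{definition}
We let $X_d\subset\PP^3$ be the surface given by the form of degree $d$
$$F=D_d(u,zw)+D_d(v,zw)+z^d+w^d\,.$$
\end{definition}

Both smoothness proofs below rest on the following lemma.

\begin{lemma}\label{odd}
Let $x_i,y_i\in\CC$, $1\leq i\leq3$, satisfy $x_1y_1=x_2y_2=x_3y_3$ and $\sum_i(x_i^d+y_i^d)=0$. If $x_i^d=y_i^d$ for all $i$, then $x_i=y_i=0$ for all $i$.
\end{lemma}
\begin{proof}
The three numbers $x_i^d$ have the same square $(x_1y_1)^d$, so they agree up to sign. Their sum is zero and three is odd, so they vanish.
\end{proof}

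\begin{proposition}\label{smoothX}
The surface $X_d$ is smooth.
\end{proposition}
\begin{proof}
Assume that $F$ and its partial derivatives vanish at $(u,v,z,w)\in\CC^4$. Let $x_1,y_1$ be the roots of $T^2-uT+zw$, let $x_2,y_2$ be the roots of $T^2-vT+zw$, and put $x_3=z$, $y_3=w$. Applying $x\partial_x-y\partial_y$ to the identity defining $D_d$ gives
$$(x-y)\frac{\partial D_d}{\partial u}(x+y,xy)=d(x^d-y^d)\,.$$
Hence $F_u=F_v=0$ implies $x_1^d=y_1^d$ and $x_2^d=y_2^d$. Moreover $0=zF_z-wF_w=d(x_3^d-y_3^d)$. By Lemma~\ref{odd} we get $u=v=z=w=0$.
\end{proof}

Let $S\subset\PP^5$ be defined by
$$x_1y_1=x_2y_2=x_3y_3,\qquad \sum_{i=1}^3(x_i^d+y_i^d)=0\,.$$
For $i=1,2$ let $w_i$ be the involution of $S$ that exchanges $x_i$ and $y_i$, and let $W=\langle w_1,w_2\rangle\simeq\ZZ_2^2$. We put $N=\NS(S)\otimes\CC$.

\begin{proposition}\label{smoothS}
The scheme $S$ is a smooth connected surface with $K_S=\mathcal{O}_S(d-2)$, and $\rho(X_d)=\dim N^W$.
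\end{proposition}
\begin{proof}
Suppose that the differentials of the three equations are dependent at a point of $S$. Then
$$\lambda\,\dd\Big(\sum_i(x_i^d+y_i^d)\Big)=\sum_i\lambda_i\,\dd(x_iy_i),\qquad \lambda_1+\lambda_2+\lambda_3=0\,,$$
where $\lambda$ and the $\lambda_i$ are not all zero. If $\lambda\neq0$, then $\lambda d x_i^d=\lambda_ix_iy_i=\lambda d y_i^d$ for all $i$, which contradicts Lemma~\ref{odd}. If $\lambda=0$, at least two of the $\lambda_i$ are non-zero, so $x_i=y_i=0$ for two indices. For the third index $j$ we get $x_jy_j=x_j^d+y_j^d=0$, so again all coordinates vanish. Thus $S$ is a smooth complete intersection of type $(2,2,d)$, and the first assertion follows.

The formula $(u:v:z:w)=(x_1+y_1:x_2+y_2:x_3:y_3)$ defines a finite surjective morphism $\pi:S\to X_d$ whose fibers are the $W$-orbits. Since $X_d$ is smooth, $X_d=S/W$. The identities $\pi_*\pi^*=4$ and $\pi^*\pi_*=\sum_{g\in W}g_*$ on divisor classes show that $\pi^*$ identifies $\NS(X_d)\otimes\CC$ with $N^W$.
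\end{proof}

To display the symmetries of $S$ we rename the coordinates as
$$(x_1,y_1)=(p_{01},p_{23}),\qquad (x_2,y_2)=(p_{02},p_{13}),\qquad (x_3,y_3)=(p_{03},p_{12})\,,$$
with the convention $p_{ij}=p_{ji}$. The equations of $S$ become
$$p_{01}p_{23}=p_{02}p_{13}=p_{03}p_{12},\qquad\sum_{i<j}p_{ij}^d=0\,.$$
The group $G=\mu_d^4/\mu_d$, where $\mu_d$ is embedded diagonally, acts on $S$: the class of $t=(t_0,t_1,t_2,t_3)$ multiplies $p_{ij}$ by $t_it_j$. The characters of $G$ are $\chi_m(t)=\prod_it_i^{m_i}$, where $m$ runs over
$$\Lambda=\{(m_0,m_1,m_2,m_3)\in\ZZ_d^4\mid m_0+m_1+m_2+m_3=0\}\,.$$
We write $N=\bigoplus_{m\in\Lambda}N_m$, where $G$ acts on $N_m$ through $\chi_m$. The symmetric group on $\{0,1,2,3\}$ acts on $S$ by permuting the indices. Hence $\dim N_m$ does not change when we permute the coordinates of $m$.

The group $W$ normalizes $G$. Indeed, $w_1tw_1$ and $(t_1^{-1},t_0^{-1},t_3^{-1},t_2^{-1})$ act on the six coordinates in the same way up to the scalar $t_0t_1t_2t_3$, and similarly for $w_2$. Thus $W$ permutes the spaces $N_m$ according to the rules
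\begin{align}\label{action}
\begin{split}
w_1(m)&=-(m_1,m_0,m_3,m_2),\qquad w_2(m)=-(m_2,m_3,m_0,m_1),\\
w_1w_2(m)&=(m_3,m_2,m_1,m_0)\,.
\end{split}
\end{align}

\begin{definition}
We say that $m\in\Lambda$ is \emph{free} if its stabilizer in $W$ is trivial. By \eqref{action}, this means that
$$m_0+m_1\neq0,\qquad m_0+m_2\neq0,\qquad\text{and}\qquad(m_0,m_1)\neq(m_3,m_2)\,.$$
\end{definition}

\begin{corollary}\label{reduction}
We have $\displaystyle\rho(X_d)\geq1+\frac14\sum_{m\text{ free}}\dim N_m$.
\end{corollary}
\begin{proof}
If $m$ is free, the $W$-invariant part of $\bigoplus_{g\in W}N_{g(m)}$ has dimension $\dim N_m$. The hyperplane class is a non-zero $W$-invariant element of $N_0$, and $0$ is not free. Now apply Proposition~\ref{smoothS}.
\end{proof}

\section{Lines and conics on the covering surface}\label{sec-curves}

In this section we bound $\dim N_m$ from below. By adjunction, a smooth rational curve of degree $e$ on $S$ has self-intersection $-2-e(d-2)$. This is $-d$ for a line and $2-2d$ for a conic.

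Let $a=(a_1:a_2:a_3)\in\PP^2$ be a point such that
\begin{align}\label{cond-a}
(a_1^d:a_2^d:a_3^d)=(1:\omega:\omega^2)\quad\text{or}\quad(a_1^d:a_2^d:a_3^d)=(1:\omega^2:\omega)\,.
\end{align}
There are $2d^2$ such points. We let $L_a$ be the line parametrized by $(\alpha:\beta)\in\PP^1$ as follows:
\begin{align}\label{lines}
(p_{01},p_{02},p_{03})=\alpha\,(a_1,a_2,a_3),\qquad(p_{23},p_{13},p_{12})=\beta\,(a_1^{-1},a_2^{-1},a_3^{-1})\,.
\end{align}
It lies on $S$, because $\sum_i a_i^d=\sum_i a_i^{-d}=0$.

\begin{lemma}\label{lem-lines}
If some coordinate of $m$ is zero, then $\dim N_m\geq2$.
\end{lemma}
\begin{proof}
We can assume that $m_0=0$. At any point of $L_a$ one of the two triples in \eqref{lines} is non-zero, and it determines $a$. Hence the lines $L_a$ are pairwise disjoint. As $L_a^2=-d$, their classes are linearly independent.

An element $t\in G$ maps $L_a$ to the line with parameter $(t_1a_1:t_2a_2:t_3a_3)$. So the lines form two orbits, both with stabilizer $G_0=\{t\mid t_1=t_2=t_3\}$. Their classes therefore span two copies of the permutation representation $\CC[G/G_0]$. This representation is the sum of the characters that are trivial on $G_0$, that is, of the $\chi_m$ with $m_0=0$.
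\end{proof}

Let now $\xi,\eta\in\CC$ satisfy $\xi^d=\eta^d=-1$. We consider the plane
$$\Pi_{\xi,\eta}:\qquad p_{13}=\xi p_{01},\qquad p_{23}=\xi p_{02},\qquad p_{12}=\eta p_{03}\,,$$
with coordinates $p_{01},p_{02},p_{03}$. The form $\sum p_{ij}^d$ vanishes on this plane. Hence $S$ contains the smooth conic
$$C_{\xi,\eta}\subset\Pi_{\xi,\eta}:\qquad \xi\,p_{01}p_{02}=\eta\,p_{03}^2\,.$$
An element $t\in G$ maps $C_{\xi,\eta}$ to $C_{\xi',\eta'}$, where
\begin{align}\label{act-conic}
\xi'=\frac{t_3}{t_0}\,\xi,\qquad\eta'=\frac{t_1t_2}{t_0t_3}\,\eta\,.
\end{align}

\begin{lemma}\label{lem-gram}
We have
$$C_{\xi,\eta}\cdot C_{\xi',\eta'}=
\begin{cases}
0&\text{if }\xi\neq\xi',\\
2&\text{if }\xi=\xi'\text{ and }\eta\neq\eta',\\
2-2d&\text{if }\xi=\xi'\text{ and }\eta=\eta'.
\end{cases}$$
\end{lemma}
\begin{proof}
If $\xi\neq\xi'$, a common point has $p_{01}=p_{02}=0$, and then $p_{03}=0$ by the equation of the conic. This is impossible. If $\xi=\xi'$ and $\eta\neq\eta'$, the two planes meet along the line $p_{03}=0$. Both conics cut out on this line the reduced scheme $p_{01}p_{02}=0$, which has length $2$. The last case was computed above.
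\end{proof}

\begin{lemma}\label{lem-conics}
Let $m\in\Lambda$.
\begin{enumerate}[(i)]
\item If two coordinates of $m$ are equal and non-zero, then $\dim N_m\geq1$.
\item If three coordinates of $m$ are equal and non-zero, then $\dim N_m\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
To prove (i), we can assume that $m_1=m_2\neq0$. Choose integers $k$ and $j$ representing $m_1$ and $m_1+m_3$, and put
$$c=\sum_{\xi,\eta}\xi^{-j}\eta^{-k}\,[C_{\xi,\eta}]\in N\,.$$
By \eqref{act-conic}, $t\in G$ multiplies $c$ by $t_0^{-j-k}t_1^kt_2^kt_3^{j-k}=\chi_m(t)$. So $c\in N_m$. Since $d$ does not divide $k$, we have $\sum_\eta\eta^{-k}=0$, and Lemma~\ref{lem-gram} gives
\begin{align}\label{big}
c\cdot C_{\xi,\eta}=-2d\,\xi^{-j}\eta^{-k}\,.
\end{align}
In particular $c\neq0$.

To prove (ii), we can assume that $m_1=m_2=m_3\neq 0$. Let $c'$ and $C'_{\xi',\eta'}$ be the images of $c$ and $C_{\xi',\eta'}$ under the transposition of the indices $2$ and $3$. Then $c'\in N_m$, and $C'_{\xi',\eta'}$ lies in the plane
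$$p_{12}=\xi'p_{01},\qquad p_{23}=\xi'p_{03},\qquad p_{13}=\eta'p_{02}\,.$$
The intersection of this plane with $\Pi_{\xi,\eta}$ is given by
$$\xi p_{01}=\eta'p_{02},\qquad\xi p_{02}=\xi'p_{03},\qquad\eta p_{03}=\xi'p_{01}\,.$$
It is one reduced point if $\xi^2\eta=\xi'^2\eta'$, and it is empty otherwise. Consequently, a conic of either family meets at most $d$ conics of the other family, each with intersection number $1$.

Let $C$ and $C'$ be conics of the first and second family, respectively. All coefficients in the definitions of $c$ and $c'$ have modulus $1$. Together with \eqref{big}, this gives
$$|c'\cdot C|\leq d,\qquad|c\cdot C'|\leq d,\qquad|c\cdot C|=|c'\cdot C'|=2d\,.$$
Hence $(c\cdot C)(c'\cdot C')-(c\cdot C')(c'\cdot C)\neq0$, and $c,c'$ are linearly independent.
\end{proof}

\begin{remark}
In suitable angular coordinates, $X_d$ has equation $\cos d\theta_1+\cos d\theta_2+\cos d\theta_3=0$. The lines come from the identity $\cos\theta+\cos(\theta+2\pi/3)+\cos(\theta-2\pi/3)=0$, and the conics from $\cos\theta+\cos(\pi-\theta)+\cos(\pi/2)=0$. These are the familiar one-parameter relations among three cosines, cf.\ \cite{cj}. They will contribute $2d^2$ and $\frac32d^2$, respectively, to the leading term of our bound.
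\end{remark}

\section{A lower bound for the Picard number}\label{sec-picard}

Let $r$ be the number of $k\in\ZZ_d$ with $2k\neq0$. Thus $r=d-1$ if $d$ is odd, and $r=d-2$ if $d$ is even. Substituting these values in the next theorem gives \eqref{main}.

\begin{theorem}\label{thm-picard}
For every $d\geq4$, the smooth surface $X_d\subset\PP^3$ satisfies
$$\rho(X_d)\geq1+2(d-1)(d-2)+\tfrac32\,r(r-2)\,.$$
\end{theorem}
\begin{proof}
We estimate the sum in Corollary~\ref{reduction} on three disjoint sets of free elements.
\medskip

\noindent\textbf{Elements with exactly one zero coordinate.} There are $4(d-1)(d-2)$ of them. By \eqref{action}, an element that is not free has an even number of zero coordinates, so all of them are free. By Lemma~\ref{lem-lines} they contribute at least $8(d-1)(d-2)$.
\medskip

\noindent\textbf{Elements with two zero coordinates.} The $2r$ elements $(0,k,-k,0)$ and $(k,0,0,-k)$ with $2k\neq0$ are free. By Lemma~\ref{lem-lines} they contribute at least $4r$.
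\medskip

\noindent\textbf{Elements with no zero coordinate.} Choose two of the four positions, and choose $k,l\in\ZZ_d$ such that
$$2k\neq0,\qquad2(k+l)\neq0,\qquad l\neq0,\qquad l\neq-2k\,.$$
Let $m$ have the entry $k$ in the two chosen positions, and the entries $l$ and $l'=-2k-l$, in this order, in the other two. For a given $k$ there are $r$ values of $l$ with $2(k+l)\neq0$, and these include the two distinct values $0$ and $-2k$. So there are $6r(r-2)$ choices in all.

The resulting $m$ has no zero coordinate. The sum of any two of its coordinates is $\pm2k$ or $\pm(k+l)$, hence non-zero. Also $l\neq l'$, so the coordinates do not split into two pairs of equal entries. Therefore $m$ is free, and $\dim N_m\geq1$ by Lemma~\ref{lem-conics}~(i).

Since $l\neq l'$, the same $m$ can arise from several choices only if it is a permutation of $(k,k,k,-3k)$, and then it arises from at most three. There are at most $4r$ such elements, and they satisfy $\dim N_m\geq2$ by Lemma~\ref{lem-conics}~(ii). Hence this third set contributes at least $6r(r-2)-4r$.
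\medskip

The three contributions add up to at least $8(d-1)(d-2)+6r(r-2)$, and the theorem follows from Corollary~\ref{reduction}.
\end{proof}

Let $\rho_d$ be the maximal Picard number of a smooth surface of degree $d$ in $\PP^3$. Comparing with the results of Shioda and Aoki recalled in the introduction, we obtain the following.

\begin{corollary}
We have $\rho_d>\frac72d^2-15d$ for all $d\geq4$. In particular, there are only finitely many degrees $d$ in which the Fermat surface has Picard number $\rho_d$. If $d\geq7$ is prime to $6$, then $\rho(X_d)$ exceeds the Picard number of the Fermat surface by at least $(d-1)(d-5)/2$.
\end{corollary}

The first values are listed in Table~\ref{table1}.

\begin{table}[!ht]
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$d$&7&11&13&17&19&23\\
\hline\hline
Fermat surface&91&271&397&721&919&1387\\
\hline
lower bound for $X_d$&97&301&445&817&1045&1585\\
\hline
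\end{tabular}\vspace{1ex}
\caption{Picard numbers in degrees prime to $6$.}
\label{table1}
\end{table}

\section{Smooth surfaces with $d^2$ skew lines}\label{sec-skew}

In this section we assume that $d$ is prime to $3$. For $s,a\in\CC$ and $j\in\ZZ_3$ we put $r_j=s+\omega^ja$, so that $r_0r_1r_2=s^3+a^3$. The polynomial
$$P(t,s)=3\sum_{0\leq k\leq d/3}\binom{d}{3k}s^{d-3k}(t-s^3)^k$$
is homogeneous of degree $d$ if $t$ has weight $3$. By the binomial theorem,
\begin{align}\label{power}
P(r_0r_1r_2,s)=r_0^d+r_1^d+r_2^d\,.
\end{align}

\begin{definition}
We let $Y_d\subset\PP^3$ be the surface of degree $d$ with equation
$$x_0^d+x_1^d+x_2^d=P(x_0x_1x_2,s)\,.$$
\end{definition}

We will use the following observation twice.

\begin{lemma}\label{moduli}
If $|r_0|=|r_1|=|r_2|$, then $sa=0$.
\end{lemma}
\begin{proof}
We have $|r_j|^2=|s|^2+|a|^2+2\operatorname{Re}(\omega^ja\bar s)$. The three real parts are equal and their sum is zero. So they all vanish, and $a\bar s=0$.
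\end{proof}

\begin{proposition}\label{smoothY}
If $d\geq4$ is prime to $3$, the surface $Y_d$ is smooth.
\end{proposition}
\begin{proof}
Let $(x_0:x_1:x_2:s)$ be a singular point. Put $t=x_0x_1x_2$ and $U=tP_t/d$. The equation of $Y_d$ and the vanishing of its partial derivatives give
\begin{align}\label{sing}
x_0^d=x_1^d=x_2^d=U,\qquad P=3U,\qquad P_s=0,\qquad U^3=t^d\,.
\end{align}
Choose $a$ with $a^3=t-s^3$. We first exclude three special cases.

If $s=0$, then $P=0$ because $3$ does not divide $d$. So $U=0$ and all coordinates vanish, which is absurd. If $s\neq0$ and $t=0$, then $U=0$, whereas \eqref{power} gives
$$P(0,s)=s^d\big((1-\omega)^d+(1-\omega^2)^d\big)=2\cdot3^{d/2}\cos(d\pi/6)\,s^d\neq0\,.$$
If $s\neq0$ and $a=0$, then $P=3s^d$, so $U=s^d$. On the other hand $U=tP_t/d=\binom{d-1}{2}s^d$, which is impossible for $d\geq4$.

We are left with the case $sat\neq0$, in which all the $r_j$ are non-zero. Differentiating the identity \eqref{power} in the variables $s,a$ and using $P_s=0$, we get
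$$\sum_j\frac{r_j^d-U}{r_j}\,\dd r_j=0\,.$$
Up to a scalar, the only linear relation among the $\dd r_j=\dd s+\omega^j\dd a$ is $\sum_j\omega^j\dd r_j=0$. Hence there is $\lambda\in\CC$ such that
\begin{align}\label{lagrange}
r_j^d=U+\lambda\,\omega^jr_j\qquad\text{for all }j\,.
\end{align}
The elementary symmetric functions of the three numbers $\omega^jr_j$ are $0$, $-3sa$ and $t$. Multiplying the three equations \eqref{lagrange} and using $t^d=U^3$, we obtain
$$\lambda^2(\lambda t-3Usa)=0\,.$$
If $\lambda=0$, the numbers $r_j^d$ are equal. Otherwise $U=\lambda t/(3sa)$, and \eqref{lagrange} becomes
$$r_j^d=\frac{\lambda}{3sa}\big(t+3sa\,\omega^jr_j\big)=\frac{\lambda}{3sa}\,r_j^3\,,$$
so the numbers $r_j^{d-3}$ are equal. In both cases $|r_0|=|r_1|=|r_2|$, and this contradicts Lemma~\ref{moduli}.
\end{proof}

\begin{theorem}\label{thm-skew}
Let $d\geq4$ be prime to $3$. The smooth surface $Y_d$ contains $d^2$ pairwise skew lines.
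\end{theorem}
\begin{proof}
By \eqref{power}, $Y_d$ contains the line
$$L=\{(r_0:r_1:r_2:s)\mid(s:a)\in\PP^1\}\,.$$
The group $\Gamma=\{(\zeta_0,\zeta_1,\zeta_2)\in\mu_d^3\mid\zeta_0\zeta_1\zeta_2=1\}$ has order $d^2$. It acts on $Y_d$ by multiplying $x_j$ by $\zeta_j$ and fixing $s$. It is enough to prove that $gL\cap L=\emptyset$ for every $g\in\Gamma$ other than the identity.

Suppose that $g=(\zeta_0,\zeta_1,\zeta_2)$ maps the point of $L$ with parameters $(s,a)\neq(0,0)$ into $L$. Then there is $a'\in\CC$ with $\zeta_jr_j=s+\omega^ja'$ for all $j$. Taking the product over $j$ gives $a'^3=a^3$, so $a'=\omega^ia$ for some $i\in\ZZ_3$. Thus
$$\zeta_jr_j=r_{j+i}\qquad\text{for all }j\,.$$
If $i\neq0$ and $a\neq0$, the $r_j$ have the same modulus, so $s=0$ by Lemma~\ref{moduli}. Then $\zeta_j=\omega^i$, which is not in $\mu_d$. Hence $i=0$ or $a=0$, and in both cases $\zeta_jr_j=r_j$ for all $j$. At most one of the $r_j$ is zero, so two of the $\zeta_j$ equal $1$. Since $\zeta_0\zeta_1\zeta_2=1$, the element $g$ is the identity.
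\end{proof}

\begin{example}
For $d=5$ we obtain the smooth quintic
$$x_0^5+x_1^5+x_2^5+27s^5-30\,x_0x_1x_2s^2=0\,,$$
which has $25$ pairwise skew lines. It is a hyperplane section of a Dwork quintic threefold, and the lines are van Geemen lines \cite{ak}. Together with Miyaoka's bound, this shows that the maximal number of skew lines on a smooth quintic lies between $25$ and $30$.
\end{example}

Table~\ref{table2} compares Theorem~\ref{thm-skew} with the earlier bounds.

\begin{table}[!ht]
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$d$&5&7&11&13&14\\
\hline\hline
lower bound from \cite{bs,rams,yuzhu}&24&39&103&147&170\\
\hline
Theorem~\ref{thm-skew}&25&49&121&169&196\\
\hline
upper bound from \cite{miyaoka}&30&70&198&286&336\\
\hline
\end{tabular}\vspace{1ex}
\caption{Pairwise skew lines on smooth surfaces of degree $d$.}
\label{table2}
\end{table}

\section{An application to real lines}\label{sec-real}

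We return to the surface $X_d$, with $d\geq4$ arbitrary. The substitution $z=x+iy$, $w=x-iy$ turns its equation into
\begin{align}\label{real}
D_d(u,x^2+y^2)+D_d(v,x^2+y^2)+(x+iy)^d+(x-iy)^d=0\,,
\end{align}
which has integer coefficients.

\begin{proposition}
For every $d\geq4$, the real surface \eqref{real} is smooth over $\CC$ and contains at least $2d^2$ real lines.
\end{proposition}
\begin{proof}
Smoothness is Proposition~\ref{smoothX}. Normalize a point $a$ satisfying \eqref{cond-a} by $a_3=1$, so that $|a_1|=|a_2|=1$. By \eqref{lines}, the image of $L_a$ in $X_d$ is the line
$$u=a_1z+a_1^{-1}w,\qquad v=a_2z+a_2^{-1}w\,.$$
Distinct points $a$ give distinct lines, so there are $2d^2$ of them. Writing $a_j=e^{i\theta_j}$ with $\theta_j$ real, these equations become
$$u=2(x\cos\theta_1-y\sin\theta_1),\qquad v=2(x\cos\theta_2-y\sin\theta_2)\,.$$
Hence all these lines are real.
\end{proof}

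\end{document}
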